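\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newtheoremstyle{again}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{again}
\newtheorem*{restated}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\rwt}{rwt}
\DeclareMathOperator{\Spec}{Spec}
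\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}

\title{Kohnert polynomials and flagged Weyl modules of arbitrary diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kohnert polynomial of a southwest diagram is the character of a flagged Weyl module. We study both objects for \textbf{arbitrary diagrams}. Kohnert diagrams always index linearly independent products of minors, over every field, and in the southwest case these form an integral basis. The modules themselves turn out to be universal in two senses. Their weight multiplicities along a root approximate any finite positive sequence up to scale, which gives a negative answer to a question of Huh, Matherne, M\'esz\'aros, and St.~Dizier. The associated Borel orbit closures have every singularity that an integral variety over $\Q$ can have. As an application, the dimension of the Specht module of a diagram can drop in any prescribed positive characteristic.
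\end{abstract}

\maketitle

\section{Introduction}

Kohnert \cite{K91} computed Demazure characters by moving the cells of a left-justified diagram downward, and he predicted that the same moves compute Schubert polynomials from Rothe diagrams. Assaf and Searles \cite{AS22} allowed any starting diagram, and called the resulting generating functions \emph{Kohnert polynomials}.

Representation theory offers a second polynomial for each diagram, the character of its \emph{flagged Weyl module}. This family also contains the Demazure characters and, by a theorem of Kra\'skiewicz and Pragacz \cite{KP04}, the Schubert polynomials. For southwest diagrams the modules are well understood through work of Magyar \cite{M98a,M98b} and of Reiner and Shimozono \cite{RS98}. For these diagrams Armon, Assaf, Bowling, and Ehrhard \cite{AABE23}, building on \cite{A22}, proved that the two polynomials agree. Describing the modules of general diagrams is a long-standing problem; see \cite{L12}. In order to say what happens in that generality, we first recall the two constructions.

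A \textbf{diagram} is a finite set $D\subset\N\times\N$ of cells $(r,c)$, where the row index $r\geq1$ increases upward and the column index $c\geq1$ increases to the right. We identify column $c$ with the set $D_c=\{r:(r,c)\in D\}$. A \textbf{Kohnert move} takes the rightmost cell of some row to the highest empty position beneath it, if there is one. The diagrams reachable from $D$ by such moves, including $D$, form the \textbf{Kohnert poset} $\cP(D)$. The \textbf{Kohnert polynomial} is
\[\fK_D=\sum_{T\in\cP(D)}x^{\rwt(T)},\]
where $\rwt(T)$ lists the numbers of cells in the rows of $T$. We call $D$ \textbf{southwest} if $(r,c),(r',c')\in D$ implies $(\min(r,r'),\min(c,c'))\in D$.

Suppose that $D$ lies in rows $[n]=\{1,\dots,n\}$. Let $Z=(z_{ri})$ be the generic upper triangular $n\times n$ matrix, and let $\Delta_{I,J}$ be its minor with row set $I$ and column set $J$. For a diagram $T$ in rows $[n]$ with $|T_c|=|D_c|$ for all $c$, put
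\[\Delta_T=\prod_c\Delta_{T_c,D_c}.\]

\begin{definition}
Let $\kk$ be a field or $\Z$. The \textbf{flagged Weyl module} $M_D(\kk)$ is the $\kk$-span of all the $\Delta_T$ in the polynomial ring $\kk[z_{ri}]$. It is graded by giving $\Delta_T$ the weight $\rwt(T)$. For a field $\kk$, its (dual) \textbf{character} is
\[\chi_D^{\kk}=\sum_\mu \dim M_D(\kk)_\mu\, x^\mu .\]
We write $\chi_D$ for $\chi_D^{\Q}$.
\end{definition}

Bingham, Castellano, Hadaway, Hodges, Ma, Moon, and Salois \cite{BCH25} recently showed that Kohnert posets remain highly structured for northeast diagrams, which are usually not southwest. This raises the question of what Kohnert's rule means algebraically outside the southwest class. Our first main theorem gives an answer for every diagram.

\begin{theorem}\label{thm:basis}
Let $D$ be a diagram and $\kk$ a field.
\begin{itemize}
\item[(a)] The products $\Delta_T$ for $T\in\cP(D)$ are linearly independent over $\kk$. Hence $\chi_D^{\kk}-\fK_D$ has nonnegative coefficients.
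\item[(b)] If $D$ is southwest, these products form a basis of $M_D(\kk)$ and of $M_D(\Z)$.
\item[(c)] If the first row of $D$ is empty, then $\fK_D=\chi_D^{\kk}$ if and only if $D$ is southwest.
\end{itemize}
\end{theorem}

Part (b) combines part (a) with the character identity of \cite{AABE23}. The hypothesis in (c) cannot be dropped, as $D=\{(2,1),(1,2)\}$ shows. The proof of (a) follows the inductive pattern of standard monomial theory, as in Lakshmibai and Magyar \cite{LM98}. The new ingredient is to read a Kohnert move as a coordinate projection. This replaces the Schubert or Bott--Samelson varieties of that theory by sets of singular matrices, which are available for every diagram.

It is natural to hope that the gap between $\fK_D$ and $\chi_D$ can be closed, and that $\chi_D$ always behaves like a Schubert polynomial. There is some evidence for this. The support of $\chi_D$ is always the set of lattice points of a generalized permutahedron \cite{FMS18}, and the diagrams with $\chi_D$ multiplicity-free have been classified \cite{GLP24}.

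Huh, Matherne, M\'esz\'aros, and St.~Dizier \cite[Section 3]{HMMS22} proved that the coefficients of a Schubert polynomial are log-concave along every root $e_i-e_j$. They asked whether $\mathrm{N}(\chi_D)$ is Lorentzian for every $D$, where $\mathrm{N}(x^\mu)=x^\mu/\mu!$. A positive answer would give the same log-concavity for all diagrams. Known cases include skew Schur polynomials \cite{Z26} and characters attaining a natural upper bound \cite{PLS24}; see also the discussion in \cite{LZZ26}. We show that in general the coefficients along a root can have any shape.

\begin{theorem}\label{thm:strings}
Let $\gamma_1,\dots,\gamma_K$ and $\varepsilon$ be positive real numbers. There are a diagram $D$, a weight $\mu$, indices $i<j$, and a number $\Lambda>0$ such that, for every field $\kk$,
\[\Bigl|\,\Lambda^{-1}\,\bigl[x^{\mu+k(e_i-e_j)}\bigr]\chi_D^{\kk}-\gamma_k\Bigr|<\varepsilon\qquad(1\leq k\leq K).\]
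In particular, the coefficients of $\chi_D$ along a root need not be unimodal, and $\mathrm{N}(\chi_D)$ need not be Lorentzian.
\end{theorem}

The diagrams in this theorem are large. We also give an explicit diagram with $16$ cells for which the Lorentzian property fails, even for the symmetric (unflagged) character.

Our third theorem concerns geometry. Let $dD$ be the diagram in which each column of $D$ is repeated $d$ times. The \textbf{flagged configuration scheme} is
\[\cF_D=\Proj\bigoplus_{d\geq0}M_{dD}(\Z).\]
It is integral and flat over $\Z$. Its fiber over $\Q$ is the flagged configuration variety of \cite{M98b}: the closure, in a product of Grassmannians, of the Borel orbit of the tuple of coordinate subspaces indexed by the columns of $D$. Left-justified diagrams give Schubert varieties. For southwest diagrams, Magyar \cite{M98a} proved that the corresponding $\GL_n$-orbit closures are normal with rational singularities, and that their modules commute with base change.

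Following Vakil \cite{V06}, a \textbf{singularity type} is a class of pointed schemes under the equivalence relation generated by smooth pointed morphisms.

\begin{theorem}\label{thm:murphy}
Let $Y$ be an integral scheme that is flat and of finite type over $\Z$, and let $y\in Y$. Then there is a diagram $D$ such that some point of $\cF_D$ has the singularity type of $(Y,y)$.
\end{theorem}

Since every $\cF_D$ is itself such a scheme, this determines exactly which singularity types occur. In particular, configuration varieties need not be normal or Cohen--Macaulay. As in the universality theorems of Mn\"ev \cite{Mn88} and Vakil \cite{V06}, we encode equations by von Staudt constructions. The difficulty is that an orbit closure is given by a parametrization, so we are not free to impose equations on it. We make the equations appear as the center of a blowup.

As an application, $\chi_D^{\kk}$ depends on the characteristic of $\kk$. Thus no extension of Kohnert's rule can give a basis that works for all diagrams over all fields.

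The paper is arranged as follows. Section~\ref{sec:tools} collects the lemmas on minors and singularities that we need. Sections~\ref{sec:basis}, \ref{sec:strings}, and \ref{sec:murphy} prove Theorems~\ref{thm:basis}, \ref{thm:strings}, and \ref{thm:murphy}, and they can be read in any order. Section~\ref{sec:apps} contains the applications.

\section{Tools for diagrams}\label{sec:tools}

Each of the following three subsections prepares for one of the main theorems.

\subsection{Words and singular matrices}

For subsets $I,J\subseteq[n]$ of the same size, write $I\leq J$ if $|I\cap[r]|\geq|J\cap[r]|$ for all $r$. It is standard that $\Delta_{I,J}\neq0$ if and only if $I\leq J$.

\begin{definition}
Let $C\subseteq[n]$ and $b\in[n]$. If $b\notin C$, put $C\cdot b=C$. If $b\in C$, put $C\cdot b=(C\setminus\{b\})\cup\{a\}$, where $a$ is the largest element of $[b]\setminus C$. If there is no such $a$, then $C\cdot b$ is undefined. A word $w=b_1\cdots b_\ell$ acts one letter at a time, starting with $b_1$.
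\end{definition}

In this subsection $\kk$ is an infinite field. Let $\cB$ be the set of all upper triangular $n\times n$ matrices over $\kk$, singular ones included. Let $P_b\in\cB$ be the identity matrix with its $b$th diagonal entry changed to $0$. For $w=b_1\cdots b_\ell$, define
\[\cX_w=\cB\,P_{b_\ell}\,\cB\cdots\cB\,P_{b_1}\,\cB .\]
This set is irreducible, being a polynomial image of an affine space. Since $\cB P_b\cB\subseteq\cB$, inserting letters into $w$ can only shrink $\cX_w$.

\begin{lemma}\label{lem:column}
Suppose that $C\cdot w$ is defined. Then $\Delta_{I,C}$ is not identically zero on $\cX_w$ if and only if $I\leq C\cdot w$.
\end{lemma}

\begin{proof}
The statement holds for the empty word. Assume it for $w$, put $C'=C\cdot w$, and suppose that $C'\cdot b$ is defined. For $B\in\cB$ and $X\in\cX_w$, the Cauchy--Binet formula gives
\[\Delta_{I,C}(BP_bX)=\sum_{J\not\ni b}\Delta_{I,J}(B)\,\Delta_{J,C}(X).\]
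The minors $\Delta_{I,J}(B)$ with $J\geq I$ are linearly independent, because they have different multidegrees in the columns of $B$. So the sum is not identically zero exactly when some $J$ satisfies $I\leq J\leq C'$ and $b\notin J$.

It remains to show that $C'\cdot b$ is the greatest element of $\{J\leq C':b\notin J\}$. This is clear if $b\notin C'$. Otherwise $C'$ contains $a+1,\dots,b$ but not $a$. Passing to $C'\cdot b$ raises $|C'\cap[r]|$ by one for $a\leq r<b$ and leaves the other counts unchanged. If $J\leq C'$ and $b\notin J$, then for $a\leq r<b$ we have
\[|J\cap[r]|\geq|J\cap[b]|-(b-1-r)\geq|C'\cap[b]|-(b-1-r)=|C'\cap[r]|+1.\]
Hence $J\leq C'\cdot b$.
\end{proof}

\subsection{Levels}

Divide the rows $[n]$ into $\ell$ consecutive nonempty intervals, called \textbf{levels}, and let $r_h$ be the lowest row of level $h$. To a row $i$ of level $h$ attach a vector $v_i$ of length $\ell$. Its first $h-1$ entries are new indeterminates, its $h$th entry is $1$, and its other entries are $0$. For $C\subseteq[n]$ and $I\subseteq[\ell]$ of the same size, let $[I\,|\,C]$ be the minor of the matrix $(v_i)_{i\in C}$ on the coordinates $I$.

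\begin{lemma}\label{lem:levels}
The coefficient of $x_{r_1}^{\nu_1}\cdots x_{r_\ell}^{\nu_\ell}$ in $\chi_D^{\kk}$ is the dimension of the span of those products $\prod_c[I_c\,|\,D_c]$ in which each $h\in[\ell]$ belongs to exactly $\nu_h$ of the sets $I_c$.
\end{lemma}

\begin{proof}
The $\Delta_T$ of this weight involve only the entries $z_{r_g,i}$, and such an entry is nonzero exactly when $g$ is at most the level of $i$. For each $i$, all the $\Delta_T$ are homogeneous of the same degree in the $i$th column of $Z$. Therefore setting $z_{r_h,i}=1$, where $h$ is the level of $i$, creates no new linear relations.
\end{proof}

\subsection{Affine blowups}

For an ideal $\fa$ of a domain $R$ and a nonzero $p\in\fa$, let $R[\fa/p]$ be the $R$-algebra generated by the fractions $a/p$ with $a\in\fa$. The next lemma is an application of Newton's method, in the form familiar from Tougeron's implicit function theorem.

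\begin{lemma}\label{lem:newton}
Let $(Y,y)$ be as in Theorem~\ref{thm:murphy}. There are a polynomial ring $\Z[s]=\Z[s_1,\dots,s_e]$, an ideal $\fp\subseteq\Z[s]$, and a nonzero $p_0\in\fp$ such that some point of $\Spec\Z[s][\fp/p_0]$ has the singularity type of $(Y,y)$.
\end{lemma}

\begin{proof}
We may assume that $Y=\Spec A$. In $A$, choose a transcendence basis $s_2,\dots,s_e$ of the fraction field over $\Q$ and a primitive element $s_1$. The kernel of $\Z[s]\to A$ is generated by one polynomial $f$, and $f_1=\partial f/\partial s_1$ is nonzero in $A$. The ring $A$ is generated over $\Z[s]/(f)$ by finitely many fractions $g_i/g$, and we may arrange that $f_1$ divides $g$ in $\Z[s]$. Put
\[A'=\Z[s]\bigl[\,f/(f_1g^2),\ g_1/g,\ g_2/g,\dots\bigr].\]
This ring has the required form, with $p_0=f_1g^2$. For new variables $t$ and $\sigma$, observe that
\begin{itemize}
\item $A'$ is the $\Z[s,t]$-subalgebra of $\Z[s,t][1/g]/(f+f_1g^2t)$ generated by the $g_i/g$, and
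\item $A[\sigma]$ is the $\Z[s,\sigma]$-subalgebra of $\Z[s,\sigma][1/g]/(f)$ generated by the $g_i/g$.
\end{itemize}

Let $s'=(s_1+\sigma g^2,s_2,\dots,s_e)$. Taylor expansion in $\Z[s,\sigma]$ gives
\begin{equation}\label{eq:taylor}
f(s')=f+f_1g^2\tau,\qquad g(s')=gu,\qquad g_i(s')\equiv g_i \pmod{g},
\end{equation}
where $\tau\equiv\sigma\pmod{\sigma^2}$ and $u\equiv1\pmod\sigma$. Let $P$ be obtained from $\Z[s,\sigma]$ by inverting $u$, $\partial\tau/\partial\sigma$, and $\partial s_1'/\partial s_1$. All three are congruent to $1$ modulo $\sigma$. By the Jacobian criterion, the maps
\[\varphi:\Z[s,t]\to P,\quad(s,t)\mapsto(s,\tau),\qquad\qquad\psi:\Z[s,\sigma]\to P,\quad(s,\sigma)\mapsto(s',\sigma)\]
are \'etale.

Flat base change preserves inclusions. So by \eqref{eq:taylor}, both $P\otimes_\varphi A'$ and $P\otimes_\psi A[\sigma]$ equal the $P$-subalgebra of $P[1/g]/(f(s'))$ generated by the $g_i/g$. The spectrum of this algebra is therefore smooth over both $\Spec A'$ and $Y$. It has a point over $y$, because $\psi$ is an isomorphism modulo $\sigma$.
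\end{proof}

\begin{definition}
A pair $(R,\fa)$ of a ring and an ideal is an \textbf{expansion} of $(R_0,\fa_0)$ if $R$ is obtained from $R_0$ by adjoining finitely many polynomial and Laurent variables, and $\fa$ is generated by $\fa_0$ together with some of the polynomial variables.
\end{definition}

An expansion of an expansion is again an expansion. We will often use that a new variable, minus any expression in the earlier ones, can itself serve as the new variable.

\begin{lemma}\label{lem:expansion}
Let $(R,\fa)$ be an expansion of $(R_0,\fa_0)$, where $R_0$ is a domain, and let $0\neq p\in\fa_0$. Then $R[\fa/p]$ is obtained from $R_0[\fa_0/p]$ by adjoining polynomial and Laurent variables.
\end{lemma}

\begin{proof}
Replace each variable $z$ that is used to generate $\fa$ by $z/p$, and keep the other variables.
\end{proof}

\section{Independent minors}\label{sec:basis}

This section proves Theorem~\ref{thm:basis}, which we repeat here.

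\begin{restated}[Theorem~\ref{thm:basis}]
Let $D$ be a diagram and $\kk$ a field.
\begin{itemize}
\item[(a)] The products $\Delta_T$ for $T\in\cP(D)$ are linearly independent over $\kk$. Hence $\chi_D^{\kk}-\fK_D$ has nonnegative coefficients.
\item[(b)] If $D$ is southwest, these products form a basis of $M_D(\kk)$ and of $M_D(\Z)$.
\item[(c)] If the first row of $D$ is empty, then $\fK_D=\chi_D^{\kk}$ if and only if $D$ is southwest.
\end{itemize}
\end{restated}

The proof removes the columns one at a time from the left. A move in a removed column tells us that some row of the remaining diagram was empty at that moment, and we keep this information in a word.

\begin{definition}
A diagram $T$ is \textbf{reachable from $D$ along} $w=b_1\cdots b_\ell$ if some sequence of Kohnert moves from $D$ to $T$ visits diagrams $E^{(1)},\dots,E^{(\ell)}$, in this order and with repetitions allowed, such that row $b_i$ of $E^{(i)}$ is empty for each $i$.
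\end{definition}

\begin{proposition}\label{prop:indep}
Let $\kk$ be infinite and let $\mathcal{T}\subseteq\cP(D)$. For each $T\in\mathcal{T}$, let $w_T$ be a word along which $T$ is reachable from $D$. Then the $\Delta_T$ for $T\in\mathcal{T}$ are linearly independent as functions on $\bigcup_{T\in\mathcal{T}}\cX_{w_T}$.
\end{proposition}

\begin{proof}
We induct on the number of columns. With no columns, the only product is $1$ and the claim is clear.

Suppose that $\sum_{T\in\mathcal{T}}a_T\Delta_T$ vanishes on the union, with the $a_T$ not all zero. After shrinking $\mathcal{T}$, we may assume that every $a_T$ is nonzero. Let $C$ be a minimal element of $\{T_1:T\in\mathcal{T}\}$, and let $\mathcal{T}_C=\{T\in\mathcal{T}:T_1=C\}$. A prime on a diagram will denote deletion of its first column. Put
\[F=\sum_{T\in\mathcal{T}_C}a_T\Delta_{T'},\]
where the products are taken with respect to $D'$.

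Fix $T\in\mathcal{T}_C$ and a sequence of moves showing that $T$ is reachable along $w_T$. Whenever this sequence moves a cell of the first column out of a row $b$, insert the letter $b$ at the corresponding place in $w_T$. Call the resulting word $w_T'$. It has two properties.
\begin{enumerate}
\item $T'$ is reachable from $D'$ along $w'_T$. Indeed, the moves outside the first column remain Kohnert moves when that column is deleted. Moreover, a cell of the first column can leave row $b$ only when the rest of row $b$ is empty.
\item $D_1\cdot w_T'=C$. Indeed, each inserted letter performs the corresponding move on the first column. Each original letter names a row that is empty at that moment, so it acts trivially.
\end{enumerate}
By (2) and Lemma~\ref{lem:column}, the minor $\Delta_{C,D_1}$ is not identically zero on $\cX_{w_T'}$. By the same lemma and the minimality of $C$, the minor $\Delta_{S_1,D_1}$ vanishes on $\cX_{w_T'}$ for every $S\in\mathcal{T}\setminus\mathcal{T}_C$. Since $\cX_{w'_T}\subseteq\cX_{w_T}$, our relation restricts to $\Delta_{C,D_1}F=0$ on $\cX_{w_T'}$. This set is irreducible, so $F$ vanishes on it.

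Thus $F$ vanishes on $\bigcup_{T\in\mathcal{T}_C}\cX_{w'_T}$. The diagrams $T'$ for $T\in\mathcal{T}_C$ are distinct, so by (1) this contradicts the inductive hypothesis for $D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
For (a), extend $\kk$ to an infinite field and apply Proposition~\ref{prop:indep} with all words empty.

For (b), the main theorem of \cite{AABE23} states that $\chi_D=\fK_D$ when $D$ is southwest. (These diagrams are called northwest there, as rows are numbered downward.) So $M_D(\Z)$ has rank $|\cP(D)|$. By (a), the $\Delta_T$ with $T\in\cP(D)$ remain independent modulo every prime. They therefore span a saturated sublattice of $\Z[z_{ri}]$, which has full rank in $M_D(\Z)$ and so equals it. It follows that they also span $M_D(\kk)$.

In (c), one direction follows from (b). For the other, assume that $\fK_D=\chi_D^{\kk}$. By (a), the $\Delta_T$ with $T\in\cP(D)$ then span $M_D(\kk)$.

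Given $a<b$, let $E$ be obtained from $D$ by replacing $b$ with $a$ in every column that contains $b$ and not $a$. Specialize $Z$ to the identity matrix with an additional entry $t$ in position $(a,b)$. Then $\Delta_T$ becomes $\pm t^k$ if $T$ arises from $D$ by making exactly $k$ of these replacements, and it becomes $0$ otherwise. Only $\Delta_E$ attains the top degree in $t$, so it is not in the span of the other $\Delta_T$. Hence $E\in\cP(D)$.

Now suppose that $D$ is not southwest. Then there are $(r,c),(r',c')\in D$ with $r'<r$, $c<c'$, and $(r',c)\notin D$. Note that $r'>1$. In both cases below $E_{c'}=D_{c'}$, so column $c'$ never moves on the way from $D$ to $E$.

\textbf{Case 1:} $(r,c')\in D$. Take $(a,b)=(r',r)$. The cell $(r,c)$ is never rightmost in its row, so it never moves. But $(r,c)\notin E$.

\textbf{Case 2:} $(r,c')\notin D$. Take $(a,b)=(1,r)$. Column $c$ has more cells below row $r'$ in $E$ than in $D$. A moving cell cannot pass an empty position, so $(r',c)$ is occupied at some stage. It then stays occupied, because $(r',c')$ lies to its right. But $(r',c)\notin E$.

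Both cases are impossible, so $D$ is southwest.
\end{proof}

\section{Non-unimodal characters}\label{sec:strings}

We turn to Theorem~\ref{thm:strings}, whose statement is as follows.

\begin{restated}[Theorem~\ref{thm:strings}]
Let $\gamma_1,\dots,\gamma_K$ and $\varepsilon$ be positive real numbers. There are a diagram $D$, a weight $\mu$, indices $i<j$, and a number $\Lambda>0$ such that, for every field $\kk$,
\[\Bigl|\,\Lambda^{-1}\,\bigl[x^{\mu+k(e_i-e_j)}\bigr]\chi_D^{\kk}-\gamma_k\Bigr|<\varepsilon\qquad(1\leq k\leq K).\]
In particular, the coefficients of $\chi_D$ along a root need not be unimodal, and $\mathrm{N}(\chi_D)$ need not be Lorentzian.
\end{restated}

The plan is to make the coefficients count independent sets in a graph. Let $G$ be a finite simple graph with vertex set $V$, and let $\iota_k(G)$ be its number of independent sets of size $k$. Fix positive integers $\rho$ and $N$.

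We list maps $\phi_1,\dots,\phi_r:V\to V$ as follows. The identity is listed $\rho$ times. For each edge of $G$, we list $\rho$ times a map that sends one end of the edge to the other and fixes all remaining vertices.

The diagram will have $r+2$ levels. Level $1$ is a single row. For $s\in[r]$, the rows of level $s+1$ are named $(s,v,a)$, with $v\in V$ and $a\in[N]$. Level $r+2$ is specified later. For $v\in V$ and $\mathbf{a}\in[N]^r$, we include $K$ copies of the \textbf{main column}
\[C(v,\mathbf{a})=\{(s,\phi_s(v),a_s):s\in[r]\}.\]

A main column $C$ has one row in each of the levels $2,\dots,r+1$. Thus $[\{2,\dots,r+1\}\,|\,C]=1$, while $f_C=[\{1,\dots,r\}\,|\,C]$ is the determinant of an upper Hessenberg matrix with ones on the subdiagonal. Writing $y_{s,v,a}$ for the $s$th entry of the vector attached to row $(s,v,a)$, we get
\begin{equation}\label{eq:hessenberg}
f_{C(v,\mathbf{a})}=\prod_{s=1}^r y_{s,\phi_s(v),a_s}+(\text{terms of degree less than }r).
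\end{equation}
Let $h_k$ be the dimension over $\kk$ of the span of all products of $k$ of the $f_C$, with repetitions allowed.

\begin{lemma}\label{lem:graph}
Fix $G$, $\rho$, and $k\geq1$. As $N\to\infty$, the ratio $h_k/N^{kr}$ converges, uniformly in $\kk$, to a number between $\iota_k(G)$ and $\iota_k(G)+2^{-\rho}|V|^k$.
\end{lemma}

\begin{proof}
By \eqref{eq:hessenberg}, each product is a monomial of degree $kr$ plus terms of lower degree. There are $O(N)$ variables, and hence $O(N^{kr-1})$ monomials of lower degree. So $h_k$ is the number of distinct leading monomials, up to an error $O(N^{kr-1})$ whose bound does not depend on $\kk$.

Since the identity is among the $\phi_s$, a leading monomial determines the multiset $U$ of the $k$ vertices used. Let $m_{s,v}$ be the number of elements of $U$ that $\phi_s$ sends to $v$. The number of leading monomials belonging to $U$ is
\[\prod_{s,v}\binom{N+m_{s,v}-1}{m_{s,v}}=\frac{N^{kr}}{\prod_{s,v}m_{s,v}!}+O(N^{kr-1}).\]
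If $U$ is an independent set, the denominator is $1$. Otherwise $U$ contains a repeated vertex or an edge. Then at least $\rho$ of the $m_{s,v}$ exceed $1$, and the denominator is at least $2^\rho$. There are at most $|V|^k$ multisets $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strings}]
We first choose $G$, using the construction of Alavi, Malde, Schwenk, and Erd\H{o}s \cite{AMSE87}. For a large number $L$ and each $t\in[K]$, let $G_t$ be a disjoint union of $t$ cliques of size $n_t=\lfloor(\gamma_tL)^{1/t}\rfloor$. Let $G$ be the join of $G_1,\dots,G_K$. For $k\in[K]$,
\[\iota_k(G)=\sum_{t\geq k}\binom tk n_t^k=\gamma_kL+o(L).\]
By Lemma~\ref{lem:graph}, we can choose $L$, then $\rho$, and then $N$ so that
\begin{equation}\label{eq:close}
\bigl|L^{-1}N^{-kr}h_k-\gamma_k\bigr|<\varepsilon/2\qquad\text{for all }k\in[K]\text{ and all }\kk.
\end{equation}

It remains to cancel the factor $N^{kr}$. Let level $r+2$ consist of $Q$ rows. For each such row $b$, add an \textbf{extra column} made of $b$ and the lowest row of each of the levels $1,\dots,r$. This column has just two nonzero minors. The one on $[r]\cup\{r+2\}$ equals $1$. The one on $[r]\cup\{r+1\}$ is a variable $y_b$ that occurs in no other column. This completes the diagram $D$.

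Let $\nu^0_h$ be the number of cells of $D$ in level $h$, and consider the weight
\[\nu(k,l)=\nu^0+k(e_1-e_{r+1})+l(e_{r+1}-e_{r+2}),\qquad 1\leq k\leq K,\quad 0\leq l\leq Q.\]
In a nonzero product of this weight, every column uses all the coordinates $2,\dots,r$, and no main column uses $r+2$. So each main column $C$ contributes either $1$ or $f_C$. The first entry of $\nu(k,l)$ forces exactly $k$ factors $f_C$, and the last entry forces exactly $l$ factors $y_b$. By Lemma~\ref{lem:levels}, the corresponding coefficient of $\chi_D^{\kk}$ is $h_k\binom Ql$.

Take $Q=q(N^r+1)$ and $l=qN^r+k$. As $k$ increases by one, the weight moves by $e_1-e_{r+2}$. In terms of the rows of $D$ this is a root $e_i-e_j$, where $i$ and $j$ are the lowest rows of the first and last levels. Finally,
\[\lim_{q\to\infty}\binom{Q}{qN^r+k}\Big/\binom{Q}{qN^r}=N^{-kr}.\]
By \eqref{eq:close}, the required inequalities hold with $\Lambda=L\binom{Q}{qN^r}$ once $q$ is large.

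The sequence $(2,1,2)$ gives a failure of unimodality. If $\mathrm{N}(\chi_D)$ were Lorentzian, the coefficients would be log-concave along every root \cite[Proposition 4.4]{BH20}.
\end{proof}

We finish this section with a small example. Let $\Theta$ be the diagram in rows $4,5,6,7$ whose columns are the four singletons and the four triples:
\[\begin{array}{c|cccccccc}
7& & & &\times&\times&\times&\times& \\
6& & &\times& &\times&\times& &\times\\
5& &\times& & &\times& &\times&\times\\
4&\times& & & & &\times&\times&\times
\end{array}\]
Its columns are the vertices and faces of a tetrahedron. The relation used below is the classical equality of two cross-ratios determined by a tetrahedron and a line, due to von Staudt.

\begin{proposition}\label{prop:tetra}
The polynomial $\mathrm{N}\bigl(\chi_\Theta(x_1,x_2,x_3,x_4,0,0,0)\bigr)$ is not Lorentzian. Hence neither is $\mathrm{N}(\chi_\Theta)$.
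\end{proposition}

\begin{proof}
Only the generic $4\times4$ submatrix of $Z$ in rows $1,\dots,4$ and columns $4,\dots,7$ is involved. Call it $X=(X_{ai})$, and let $W=X^{-1}$. Put $s_i=X_{2i}/X_{1i}$ and $t_i=W_{i3}/W_{i4}$.

A diagram $T$ with the column sizes of $\Theta$ has at most $12$ cells in its first two rows. If it has $12$, then each singleton is $\{1\}$ or $\{2\}$, and each triple is $\{1,2,3\}$ or $\{1,2,4\}$. Up to sign, $s_i$ and $t_i$ are the ratios of the corresponding pairs of minors. So the coefficient $c_{ab}$ of $x_1^{8-a}x_2^{4+a}x_3^{4-b}x_4^b$ is the dimension of the span of the products $\prod_{i\in I}s_i\prod_{j\in J}t_j$, for $I,J\subseteq[4]$ with $|I|=a$ and $|J|=b$.

These products are independent when $a=1$. To see this, suppose that $\sum_is_iP_i(t)=0$. Row operations on the first two rows of $X$ fix each $t_i$, and they can replace each $s_i$ by $1/(s_i+\zeta)$ for an indeterminate $\zeta$. Partial fractions give $P_i(t)=0$. The $t_i$ are algebraically independent, so $P_i=0$. The same argument with the last two rows applies when $b=1$. Thus $c_{11}=16$ and $c_{12}=c_{21}=24$.

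On the other hand, $XW=1$ shows that the nonzero vector $(X_{1i}W_{i4})_i$ is orthogonal to each of $(1)_i$, $(s_i)_i$, $(t_i)_i$, and $(s_it_i)_i$. The determinant of these four vectors therefore vanishes. Its expansion is a nontrivial relation with $a=b=2$, so $c_{22}\leq35$.

Apply $\partial_1^6\partial_2^5\partial_3^2\partial_4$ to the normalized polynomial. The result is a quadratic form with Hessian
\[\begin{pmatrix}0&H\\H&*\end{pmatrix},\qquad H=\begin{pmatrix}16&24\\24&c_{22}\end{pmatrix}.\]
Since $\det H\neq0$, this form is nondegenerate. It has a two-dimensional isotropic subspace, so it has two positive eigenvalues. A quadratic derivative of a Lorentzian polynomial has at most one. Finally, setting variables to zero preserves the Lorentzian property \cite[Theorem 2.10]{BH20}.
\end{proof}

\section{Singular varieties}\label{sec:murphy}

Our last main theorem is restated below.

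\begin{restated}[Theorem~\ref{thm:murphy}]
Let $Y$ be an integral scheme that is flat and of finite type over $\Z$, and let $y\in Y$. Then there is a diagram $D$ such that some point of $\cF_D$ has the singularity type of $(Y,y)$.
\end{restated}

By Lemma~\ref{lem:newton}, it is enough to prove the following.

\begin{proposition}\label{prop:chart}
Let $\fp\subseteq\Z[s]$ be an ideal and $0\neq p_0\in\fp$. There is a diagram $D$ such that an open subset of $\cF_D$ admits a smooth surjection onto $\Spec\Z[s][\fp/p_0]$.
\end{proposition}

In this section we use all rows of $Z$. Each row $i<n$ of the diagram will be given a \textbf{pivot} $h(i)\leq i$. Let $v_i$ be the $i$th column of $Z$ divided by $z_{h(i),i}$, regarded as a vector of length $n-1$. It has a $1$ in position $h(i)$, independent variables in the other positions up to $i$, and zeros after position $i$.

An \textbf{incidence} is a pair $(b,S)$, where $S$ is a set of rows with distinct pivots and $b\notin S$ is a row. Its ideal $I(b,S)$ is generated by the maximal minors of the matrix $(v_S\,|\,v_b)$, where $v_S=(v_i)_{i\in S}$. We first express $\fp$ by incidences, and then convert the incidences into columns.

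\begin{lemma}\label{lem:staudt}
There are rows $1,\dots,n_1$ with pivots, and incidences $(b_1,S_1),\dots,(b_J,S_J)$ among them, with the following property. Let $R_1$ be the polynomial ring over $\Z$ in the entries of $v_1,\dots,v_{n_1}$, and let $\fb=\sum_jI(b_j,S_j)$. After inverting one element, $(R_1,\fb)$ is an expansion of $(\Z[s],\fp)$. The variables of $v_i$ in positions after $h(i)$ are among the variables used to generate $\fb$.
\end{lemma}

\begin{proof}
We proceed in three steps.
\begin{enumerate}
\item \emph{Quadratic equations.} Repeatedly adjoin a new variable $s_k$ together with a generator $s_k-s_is_j$. This gives an expansion of $\fp$ generated in degree at most $2$. Write its variables as $s_1,\dots,s_e$, and put $s_0=1$.

\item \emph{Bilinear equations.} Adjoin Laurent variables $u_0,u'_0$ and polynomial variables $u'_1,\dots,u'_e$. Put $u_i=s_iu_0$, and add the generators $u_0u'_i-u_iu_0'=u_0(u_i'-s_iu_0')$. Modulo these, $u_iu'_j=u_0u_0's_is_j$. So we obtain an expansion with ring $\Z[u,u'][1/(u_0u_0')]$ whose ideal is generated by forms
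\begin{equation}\label{eq:bilinear}
\sum_{k=1}^{\ell}\epsilon_k\,u_{i_k}u'_{j_k},\qquad\epsilon_k=\pm1.
\end{equation}

\item \emph{Incidences.} Row $1$ has pivot $1$. Every other row is either a \textbf{slope} $\sigma$, with pivot $2$ and $v_\sigma=(m_\sigma,1,\dots)$, or a \textbf{point} $b$, with pivot $3$ and $v_b=(\beta_b,\alpha_b,1,\dots)$. Row $2$ is a slope and row $3$ is a point. For all other slopes and points, impose $(\sigma,\{1,2\})$ and $(b,\{1,2,3\})$. The ideals of these incidences are generated by the variables after the pivots.

Modulo those variables, the ideals $I(b,\{1,b'\})$ and $I(b,\{\sigma,b'\})$ for points $b\neq b'$ are generated respectively by
\begin{equation}\label{eq:parallel}
\alpha_b-\alpha_{b'}\qquad\text{and}\qquad\beta_b-\beta_{b'}-m_\sigma(\alpha_b-\alpha_{b'}).
\end{equation}
These expressions are unchanged if we replace $m_\sigma$, $\alpha_b$, and $\beta_b$ by
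\[m_\sigma-m_2,\qquad\alpha_b-\alpha_3,\qquad\beta_b-\beta_3-m_2(\alpha_b-\alpha_3).\]
We pass to these new coordinates. In them, slope $2$ is zero and point $3$ is the origin, while the old $m_2,\alpha_3,\beta_3$ remain as free variables.

For $0\leq i\leq e$, introduce a slope whose coordinate $m$ is named $u_i$, and a point whose coordinate $\alpha$ is named $u_i'$. For each form \eqref{eq:bilinear}, introduce new points $c_1,c_1',\dots,c_\ell,c_\ell'$. Using \eqref{eq:parallel}, impose
\[(\alpha_{c_k},\alpha_{c_k'})=\begin{cases}(0,u'_{j_k})&\text{if }\epsilon_k=1,\\(u'_{j_k},0)&\text{if }\epsilon_k=-1,\end{cases}\qquad\beta_{c_k'}-\beta_{c_k}=u_{i_k}(\alpha_{c_k'}-\alpha_{c_k}),\qquad\beta_{c_{k+1}}=\beta_{c'_k},\]
where $c_{\ell+1}=c_1$. Leaving out $\beta_{c_1}=\beta_{c'_\ell}$, these equations successively eliminate all the coordinates $\alpha,\beta$ of the new points except $\beta_{c_1}$. The remaining equation then says that the form \eqref{eq:bilinear} vanishes.
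\end{enumerate}
Thus $(R_1,\fb)$ is an expansion of $\Z[u,u']$ with its ideal of bilinear forms. Inverting $u_0u_0'$ completes the proof.
\end{proof}

We now define $D$. Above the rows of Lemma~\ref{lem:staudt}, add rows $a_0<a_1<\dots<a_J$, all with pivot $a_0$, and then a top row $n$. Let $\mathcal{S}$ be the family consisting of the sets
\[\{a_0\},\qquad\{b_j,a_j\},\qquad S_j\cup\{a_j\}\qquad(1\leq j\leq J).\]
The columns of $D$ are the singletons $\{i\}$ for $i<n$, and the sets $S\cup\{n\}$ for $S\in\mathcal{S}$.

Let $R$ be the polynomial ring over $\Z$ in the entries of $v_1,\dots,v_{n-1}$. For $S\in\mathcal{S}$, let $\delta_S$ be the minor of $v_S$ on the positions $h(S)$, with the vectors ordered by their pivots. Put
\[\delta=\prod_{S\in\mathcal{S}}\delta_S,\qquad\fa=\sum_{S\in\mathcal{S},\ S\neq\{a_0\}}I(a_0,S).\]

\begin{lemma}\label{lem:rees}
Some affine open subset of $\cF_D$ has as its coordinate ring a polynomial ring over the Rees algebra $R[1/\delta][\fa\eta]$, where $\eta$ is an indeterminate.
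\end{lemma}

\begin{proof}
Define a diagram $E$ by replacing each column $\{i\}$ of $D$ with $\{h(i)\}$, and each column $S\cup\{n\}$ with $h(S)\cup\{n\}$. The coordinate ring of the open set $\Delta_E\neq0$ is generated by the ratios $\Delta_T/\Delta_E$, and hence by the ratios $\Delta_{I,D_c}/\Delta_{E_c,D_c}$. The singleton columns contribute exactly the variables of $R$.

Write the last column of $Z$, divided by $z_{nn}$, as $(\xi,1)$ with $\xi=(\xi_1,\dots,\xi_{n-1})$. Up to sign, the column $S\cup\{n\}$ contributes the maximal minors of $v_S$ and of $(v_S\,|\,\xi)$, each divided by $\delta_S$.

Now invert $\delta$. The first kind of ratio then lies in $R[1/\delta]$. Since $v_S$ has an invertible maximal minor, the second kind generates the $R[1/\delta]$-module $S^\perp$ of linear forms in $\xi$ that vanish at $\xi=v_i$ for all $i\in S$. So the coordinate ring of our open set is the $R[1/\delta]$-algebra generated by $\sum_{S\in\mathcal{S}}S^\perp$.

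Put $\eta=\xi_{a_0}$. The module $\{a_0\}^\perp$ has the basis $\xi'_i=\xi_i-(v_{a_0})_i\,\eta$ for $i\neq a_0$. Modulo this module, a linear form $\lambda(\xi)$ equals $\lambda(v_{a_0})\eta$. Hence
\[\sum_{S\in\mathcal{S}}S^\perp=\fa R[1/\delta]\,\eta\ \oplus\ \bigoplus_{i\neq a_0}R[1/\delta]\,\xi_i'.\]
The elements $\eta$ and $\xi_i'$ are algebraically independent over $R$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chart} and Theorem~\ref{thm:murphy}]
We first compare $\fa$ with $\fb$. Put $d_j=v_{a_0}-v_{a_j}$. This vector is zero in position $a_0$, and its other entries up to position $a_j$ can replace the entries of $v_{a_j}$ as variables of $R$.

For $S\subseteq[n_1]$, the only nonzero entry of the matrix $(v_S\,|\,v_{a_j}\,|\,d_j)$ in position $a_0$ is the $1$ in $v_{a_j}$. So $I(a_0,S\cup\{a_j\})$ is the ideal of maximal minors of $(v_S\,|\,d_j)$.

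Let $t_j$ be the entry of $d_j$ in position $h(b_j)$. For $S=\{b_j\}$, the ideal above is generated by the entries of $d_j-t_jv_{b_j}$. The nonzero ones, together with $t_j$, can again serve as the variables of row $a_j$. Modulo these entries, $S=S_j$ gives the ideal $t_jI(b_j,S_j)$.

Let $R'$ be obtained from $R$ by inverting $u_0u_0'$ and all the $t_j$. By the preceding paragraph and Lemma~\ref{lem:staudt}, $(R',\fa R')$ is an expansion of $(\Z[s],\fp)$.

In the ring of Lemma~\ref{lem:rees}, invert the same elements and also $p_0\eta$. The result is a polynomial ring over
\[R'[\fa/p_0]\,[1/\delta]\,[(p_0\eta)^{\pm1}].\]
By Lemma~\ref{lem:expansion}, $R'[\fa/p_0]$ is obtained from $\Z[s][\fp/p_0]$ by adjoining polynomial and Laurent variables. So we have found an open subset of $\cF_D$ that is smooth over $\Spec\Z[s][\fp/p_0]$.

For surjectivity, we must check that inverting $\delta$ removes no fiber entirely. Let $z$ run over the variables of $v_1,\dots,v_{n_1}$ that come after the pivots. The fractions $z/p_0$ are among the adjoined polynomial variables, so their common zero locus meets every fiber. On this locus each $z$ vanishes. There each $\delta_S$ is the determinant of a unitriangular matrix, and so $\delta=1$.
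\end{proof}

\section{Applications to Schubert polynomials and Specht modules}\label{sec:apps}

We begin with Theorem~\ref{thm:basis}. Permuting the columns of $D$ can change $\cP(D)$ drastically, but it does not change $M_D$.

\begin{coro}
Let $D$ be the Rothe diagram of a permutation $w$. The Kohnert diagrams of $D$ index a $\Z$-basis of the module $M_D(\Z)$, whose character is the Schubert polynomial $\mathfrak{S}_w$. If $D'$ is any rearrangement of the columns of $D$, then $\mathfrak{S}_w-\fK_{D'}$ has nonnegative coefficients. The same statements hold for left-justified diagrams and Demazure characters.
\end{coro}

\begin{proof}
Rothe diagrams and left-justified diagrams are southwest, and their characters are as stated \cite{KP04,AABE23}. Apply Theorem~\ref{thm:basis}(b) to $D$ and Theorem~\ref{thm:basis}(a) to $D'$.
\end{proof}

Reversing the columns of a left-justified diagram gives a lock diagram. In that case the inequality is due to Wang \cite{W20}.

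Next we apply Theorem~\ref{thm:murphy}, first to the unflagged varieties of \cite{M98a} and then to characters.

\begin{coro}
Every singularity type of an integral variety over $\Q$ occurs on the $\GL_n$-orbit closure of a tuple of coordinate subspaces in a product of Grassmannians.
\end{coro}

\begin{proof}
Spread an affine neighborhood out over $\Z$ and choose $D$ by Theorem~\ref{thm:murphy}. Add the columns $[1],\dots,[n-1]$. The new $\GL_n$-orbit closure is $\GL_n\times^B(\cF_D)_\Q$, where $B$ is the Borel subgroup. This is a locally trivial bundle over the flag variety with fiber $(\cF_D)_\Q$.
\end{proof}

\begin{coro}\label{cor:field}
For every prime $p$ there is a diagram $D$ with $\chi_D^{\F_p}\neq\chi_D$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:murphy} to $Y=\Spec\Z[\sqrt p]$ at the point over $p$. The fiber of $Y$ is not reduced there, and smooth morphisms preserve and reflect this property. So $\bigoplus_dM_{dD}(\Z)\otimes\F_p$ is not reduced. It surjects onto the domain $\bigoplus_dM_{dD}(\F_p)$, so the surjection has a kernel in some degree $d$. The diagram $dD$ has the required property.
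\end{proof}

For a diagram $E$ with $N$ cells, the \textbf{Specht module} $S^E(\kk)$ is the span of the polytabloids of shape $E$. Equivalently, it is the span of the products $\prod_c\det X_{I_c,E_c}$, where $X$ is a generic matrix with $N$ rows and the sets $I_c$ partition $[N]$. For skew shapes its dimension is the number of standard tableaux, over any field.

\begin{coro}
For every prime $p$ there is a diagram $E$ with $\dim S^E(\F_p)<\dim S^E(\Q)$.
\end{coro}

\begin{proof}
Take $D$ from Corollary~\ref{cor:field}, with $m$ columns and rows in $[n]$. Form $E$ by adding $m$ copies of each of the columns $[1],\dots,[n]$. The added columns have total weight $\lambda=m(n,\dots,2,1)$. Note that $\lambda+\mu$ is a partition for every $\mu\in\{0,\dots,m\}^n$.

Let $\kk$ be algebraically closed, let $N=|E|$, and let $B\subset\GL_N$ be the upper triangular subgroup. Let $e_D\in\bigotimes_c\bigwedge^{|D_c|}\kk^N$ be the basis vector indexed by $D$. Similarly $e_E=e_\lambda\otimes e_D$, where $e_\lambda$ is a $B$-eigenvector. The coordinates of $g\cdot e_D$ and $g\cdot e_E$ are products of minors of $g$. Hence the span $L$ of $B\cdot e_D$ has character $\chi_D^{\kk}$. For the same reason, $\dim S^E(\kk)$ is the multiplicity of the weight $(1^N)$ in the $\GL_N$-module generated by $e_E$. This is also the module generated by $e_\lambda\otimes L$.

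A complete $B$-stable flag in $L$ induces a filtration of this module. Each factor is zero or is generated by a $B$-eigenvector of weight $\lambda+\mu$, where $\mu$ runs over the weights of $L$ with multiplicity. Such a factor is a quotient of the Weyl module of highest weight $\lambda+\mu$ \cite[Lemma II.2.13]{J03}. Writing $f^\nu$ for the number of standard tableaux of shape $\nu$, we obtain
\begin{equation}\label{eq:specht}
\dim S^E(\kk)\leq\sum_\mu f^{\lambda+\mu}\,[x^\mu]\chi_D^{\kk}.
\end{equation}

We claim that equality holds in characteristic $0$. Extend the flag to $L'=\bigotimes_c\bigwedge^{|D_c|}\kk^n$, and form the same filtration using $\GL_n$. The subspace $e_\lambda\otimes L'$ generates $V_\lambda\otimes L'$, where $V_\lambda$ is the irreducible module. By Weyl's formula, its character is $\sum_\mu s_{\lambda+\mu}(x_1,\dots,x_n)$, summed over the weights of $L'$ with multiplicity. So no factor is zero. Hence the $\GL_n$-module generated by $e_E$ contains $[x^\mu]\chi_D$ independent highest weight vectors of weight $\lambda+\mu$. These are also highest weight vectors for $\GL_N$, which proves the claim.

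Each coefficient of $\chi_D^{\F_p}$ is at most the corresponding coefficient of $\chi_D$, and at least one is smaller. The corollary now follows from \eqref{eq:specht}.
\end{proof}

Finally, let $c^E_\lambda$ be the multiplicity of the irreducible module $S^\lambda$ in $S^E(\Q)$. Liu conjectured that these numbers give the class of a specific subvariety of a Grassmannian, and Pawlowski \cite{P18} found a counterexample. The diagram $\Theta$ shows that no other choice of irreducible variety can repair the conjecture.

\begin{coro}
There is no irreducible complex projective variety $Y$ of dimension $16$, with a globally generated vector bundle $\mathcal{E}$ and a constant $\gamma>0$, such that $\int_Ys_\lambda(\mathcal{E})=\gamma\,c^\Theta_\lambda$ for all partitions $\lambda$ of $16$.
\end{coro}

\begin{proof}
Suppose otherwise. Since $\Theta$ lies in rows $4$ and above, Schur--Weyl duality gives
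\[\chi_\Theta(x_1,\dots,x_4,0,0,0)=\sum_\lambda c_\lambda^\Theta s_\lambda(x_1,\dots,x_4).\]
So the coefficient of $x^\mu$ is $\gamma^{-1}\int_Yh_\mu(\mathcal{E})$, where $h_\mu$ is a product of complete symmetric functions. Let $e$ be the rank of $\mathcal{E}$. The fiber product over $Y$ of four copies of the bundle of rank one quotients of $\mathcal{E}$ is irreducible and carries four nef hyperplane classes. Their volume polynomial is Lorentzian \cite[Theorem 4.6]{BH20}. Applying $(\partial_1\partial_2\partial_3\partial_4)^{e-1}$ to it gives a positive multiple of $\sum_\mu\bigl(\int_Yh_\mu(\mathcal{E})\bigr)x^\mu/\mu!$, which is therefore Lorentzian too. This contradicts Proposition~\ref{prop:tetra}.
\end{proof}

The coefficients of the symmetric functions $\sum_\lambda c^E_\lambda s_\lambda$ are unimodal along roots, because they are weight multiplicities of $\GL_N$-modules. We do not know whether they are always log-concave.

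\end{document}
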